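# Normal-mode dephasing and the fast relaxation of density fluctuations: a proof in real time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of lithium suggest that the fast relaxation of density fluctuations in a liquid is the dephasing of normal modes, as in a harmonic glass. We prove a quantitative form of this statement for Newtonian particles with Lennard-Jones-type interactions in any dimension. The decay of the exact memory function $M(Q,t)$ equals that computed from the instantaneous Hessian, within $CQ^2T(1+t)^6$, for times up to order $T^{-1/6}$. A companion bound holds near the real frequency axis. The constants are uniform in the number of particles and down to $Q\to0$. Neither order, mechanical stability nor decay of correlations is assumed. For a one-dimensional fluid that stays disordered at all temperatures, we obtain the fast process in closed form. There the harmonic description persists, in mean square, up to times exponentially long in $1/T$.

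## I. INTRODUCTION

The memory function of density fluctuations in a simple liquid decays in two steps. This was recognized in early simulations [1] and later resolved by inelastic x-ray scattering on liquid metals [2,3]. The slow step is the structural, or $\alpha$, relaxation. The fast step was traditionally assigned to binary collisions [4].

A fast step also occurs in glasses [5], even in the harmonic approximation [6]. There a plane wave is a superposition of many normal modes, which drift out of phase. Scopigno, Ruocco, Sette and Viliani [7] simulated lithium from the glass to the hot liquid and found that the fast step hardly changes. They concluded that it is the same dephasing in the liquid, and proposed that normal modes remain adequate up to the $\alpha$ time. Their evidence was a two-exponential fit to the spectra of one model.

Later experiments [8] and mode-coupling calculations [9] addressed this picture without bounding its error. The harmonic self-energy is now well understood for athermal solids [10]. For liquids, instantaneous normal mode theory reproduces the first few Taylor coefficients of correlation functions, but its unstable modes grow exponentially [11]. Rigorous low-temperature results that are uniform in system size concern ordered chains near a single stable minimum [12]. We know of no real-time error bound for the normal-mode description of a fluid.

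In this paper we derive such a bound for the full memory function, with no ansatz for its shape. We then solve a fluid in which the temperature-independent fast step and the long-lived plateau can both be proved.

## II. EXACT AND HARMONIC MEMORY FUNCTIONS

We consider $N$ atoms of unit mass in a periodic box in $d$ dimensions, at density at most $\rho_0$. We set $k_B=1$ and choose the energy unit so that $T\le1$. The energy is $U=\sum_{i<j}\phi_{ij}(r_{ij})$. The potentials are smooth for $r>0$, vanish beyond a range $r_c$ smaller than half the box, and satisfy

$$
\phi_{ij}(r)\ge c\,r^{-p}-C,\qquad |\phi_{ij}^{(n)}(r)|\le C r^{-p-n}\quad(0\le n\le4),\tag{1}
$$

with $p>d$. This covers smoothly truncated Lennard-Jones and soft-sphere systems, including polydisperse ones. Averages are canonical, and $0<Q\le Q_0$. Constants $c,C>0$ may change from line to line. They depend only on $d,p,r_c,\rho_0,Q_0$ and the bounds in (1), and never on $N$, $T$ or $Q$.

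Greek indices label the $dN$ coordinates and are summed when repeated. The Hessian is $H_{\alpha\beta}=\partial_\alpha\partial_\beta U$. For fields depending on the configuration, scalar products and norms include the thermal average and the sum over all indices. The longitudinal plane wave is the unit vector

$$
u_j=N^{-1/2}\,\hat{\mathbf Q}\,e^{i\mathbf Q\cdot\mathbf r_j},\qquad \|\partial u\|=Q,\quad\|\partial\partial u\|=Q^2 .
$$

The map $w\mapsto\Psi_w=T^{-1/2}v_\alpha w_\alpha$, where $v$ denotes the velocities, sends vector fields isometrically to phase-space observables. The normalized longitudinal current is $\Psi_u$. The Liouvillian $L=v_\alpha\partial_\alpha-(\partial_\alpha U)\partial_{v_\alpha}$ is anti-self-adjoint, so $K=-L^2\ge0$.

Take a self-adjoint operator $X$ and a unit vector $e$ in its domain. Let $\Pi$ project off $e$, put $X_\perp=\Pi X\Pi$, and let $m_X$ be the spectral measure of $X_\perp$ in the vector $\Pi Xe$. The self-energy is

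$$
\Sigma_X(z)=z+\frac1{\langle e,(X-z)^{-1}e\rangle}=\langle e,Xe\rangle-\int\frac{dm_X(\lambda)}{\lambda-z}.\tag{2}
$$

Here $z$ is a squared complex frequency. We write $\eta=|\mathrm{Im}\,z|$ and $\kappa=|z|/\eta\ge1$.

The choice $(X,e)=(K,\Psi_u)$ gives the exact dynamics. The Mori equation [13] for the density correlator is

$$
\ddot\Phi+\omega_0^2\Phi+\int_0^tM(Q,t-t')\dot\Phi(t')\,dt'=0,\qquad\omega_0^2=TQ^2/S(Q).
$$

Since $-\ddot\Phi/\omega_0^2$ is the current correlator, a Laplace transform gives $\Sigma_K(-s^2)=\omega_0^2+s\hat M(Q,s)$. Hence

$$
M(Q,0)-M(Q,t)=\int\frac{1-\cos t\sqrt\lambda}{\lambda}\,dm_K(\lambda).\tag{3}
$$

Positivity of $K$ gives $\Sigma_K(-s^2)\ge0$. Thus $\int dm_K/\lambda\le\omega_\infty^2$, where $\omega_\infty^2=\langle\Psi_u,K\Psi_u\rangle=\langle u,Hu\rangle+3TQ^2$. Inserting this in (2) yields

$$
|\Sigma_K(z)|\le\kappa\,\omega_\infty^2 .\tag{4}
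$$

The choice $(X,e)=(H,u)$ gives pure dephasing: $\Sigma_H$ is the self-energy of a harmonic glass [6,10], evaluated on thermal configurations. The counterpart of (3) is

$$
D_H(Q,t)=\int F_t\,dm_H,\qquad F_t(\lambda)=\zeta(\lambda t^2)\,\frac{1-\cos t\sqrt\lambda}{\lambda}.\tag{5}
$$

The fixed smooth function $0\le\zeta\le1$ equals 1 on $[-1,\infty)$ and 0 on $(-\infty,-2]$. It only removes unstable modes that would have grown by more than a factor $e$ by time $t$.

## III. RESULTS

**Theorem 1.** If $0<\eta\le1$ and $T|z|\le c\,\eta^4$, then

$$
|\Sigma_K(z)-\Sigma_H(z)|\le C\,Q^2\,T\,|z|^2/\eta^5 .\tag{6}
$$

**Theorem 2.** If $t\ge0$ and $T(1+t)^6\le c$, then

$$
|M(Q,0)-M(Q,t)-D_H(Q,t)|\le C\,Q^2\,T\,(1+t)^6 .\tag{7}
$$

The factor $Q^2$ is the size of $M$ itself, so the bounds remain informative as $Q\to0$. The proofs occupy Secs. III A–D. A solvable fluid follows in Sec. III E.

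### A. A comparison valid at any temperature

Let $A$ be either $H$ or the truncated Hessian of Sec. III B. Define $w=u+\xi$ with $\xi=-(A_\perp-z)^{-1}\Pi Au$, and let $w'$ be the same field at $\bar z$. Then $\langle u,w\rangle=1$ and, in each configuration,

$$
(A-z)w=(\Sigma_A-z)u,\qquad (A-z)\xi=(\Sigma_A-A)u.\tag{8}
$$

**Lemma 1.** For every nonreal $z$,

$$
|\Sigma_K-\Sigma_A|\le|\langle w',(H-A)w\rangle|+3T\|\partial w'\|\|\partial w\|+R(w')R(w),\tag{9}
$$

where

$$
R(w)=\frac{\|(H-A)w\|+\big[T\langle\partial_\gamma w,H\partial_\gamma w\rangle+T^2\|\partial\partial w\|^2\big]^{1/2}}{\sqrt\eta}+\sqrt{2\kappa T}\,\|\partial w\| .
$$

*Proof.* For trial vectors with $\langle e,\psi\rangle=\langle e,\psi'\rangle=1$, the Schur complement identity reads

$$
\Sigma_X-z=\langle\psi',(X-z)\psi\rangle-\langle\Pi(X-\bar z)\psi',(X_\perp-z)^{-1}\Pi(X-z)\psi\rangle.\tag{10}
$$

To check it, subtract $(X_\perp-z)^{-1}\Pi(X-z)\psi$ from $\psi$. The operator $X-z$ maps the result to $(\Sigma_X-z)e$.

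We use $\psi=\Psi_w$ and $\psi'=\Psi_{w'}$. At fixed $N$, all fields below grow at most as powers of the inverse pair distances. The Gibbs weight therefore justifies the integrations by parts, and $\Psi_w$ lies in the domain of $K$.

The adjoint of $\partial_\alpha$ is $\partial_\alpha^*=-\partial_\alpha+\partial_\alpha U/T$, and $[\partial_\beta,\partial^*_\alpha]=H_{\alpha\beta}/T$, as in Ref. [14]. Direct differentiation gives

$$
L\Psi_w=Z-\sqrt T\,\partial_\alpha^*w_\alpha,\qquad Z=T^{-1/2}(v_\alpha v_\beta-T\delta_{\alpha\beta})\,\partial_\alpha w_\beta .
$$

The variable $Z$ is orthogonal to all functions of position, and Wick's theorem gives $\|Z\|^2\le2T\|\partial w\|^2$. Applying $L$ again and using the commutator, we find $K\Psi_w=\Psi_{Aw}+\mathcal E$, with

$$
\mathcal E=\Psi_{(H-A)w}+T\Psi_y-LZ,\qquad y_\gamma=\partial_\alpha^*\partial_\gamma w_\alpha .
$$

Primes will denote the same objects built from $w'$. Equations (8) and (10) give

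$$
\Sigma_K-\Sigma_A=\langle\Psi_{w'},\mathcal E\rangle-\langle\Pi\mathcal E',(K_\perp-z)^{-1}\Pi\mathcal E\rangle .
$$

The first term equals

$$
\langle w',(H-A)w\rangle+T\langle\partial_\alpha w'_\gamma,\partial_\gamma w_\alpha\rangle+\langle Z',Z\rangle,
$$

which accounts for the first two terms of (9).

The second term is at most $\|J\mathcal E'\|\|J\mathcal E\|$, where $J=|K_\perp-z|^{-1/2}\Pi$ has norm at most $\eta^{-1/2}$. For any vector field $x$, the commutator gives

$$
\|\partial_\alpha^*x_\alpha\|^2=T^{-1}\langle x,Hx\rangle+\langle\partial_\alpha x_\beta,\partial_\beta x_\alpha\rangle .
$$

With $x=\partial_\gamma w$, this bounds $T^2\|y\|^2$ by the square bracket in $R(w)$. Finally, $\|Lf\|=\|K_\perp^{1/2}f\|$ for $f\perp\Psi_u$, so $\|LJ\|^2\le\sup_{\lambda\ge0}\lambda/|\lambda-z|\le\kappa$. By duality, $\|JLZ\|\le\sqrt\kappa\,\|Z\|$. Hence $\|J\mathcal E\|\le R(w)$. ∎

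### B. Crowded atoms

A large sample always contains very close pairs, so $H$ is unbounded. We switch off their bonds, as a device of the proof only.

Let $s_i=\sum_{j\ne i}r_{ij}^{-p}$, periodic images included. Call atom $i$ crowded if $a^ps_i>1/2$, where $a$ is a small length. Take a smooth $0\le\chi\le1$ equal to 1 on $[0,1/2]$ and 0 on $[1,\infty)$, and put $\chi_i=\chi(a^ps_i)$. From now on, $A$ is the Hessian with each bond stiffness $\nabla\nabla\phi_{ij}$ multiplied by $\chi_i\chi_j$. The omitted part is measured by

$$
b_i=\sum_j(1-\chi_i\chi_j)|\nabla\nabla\phi_{ij}|,\qquad b=N^{-1}\sum_i\langle b_i+b_i^2\rangle .
$$

**Lemma 2.** One can fix $a$, independently of $N$ and $T$, so that $b\le Ce^{-1/T}$.

*Proof.* The argument is in the spirit of Ruelle's superstability estimates [15]. Write $\|f\|_n=(N^{-1}\sum_i\langle|f_i|^n\rangle)^{1/n}$ for $n\ge1$.

Fix all atoms except $i$, and regard its interaction energy $U_i$ as a function of its position. On at least half of the box, at most $C$ atoms lie within range. Balls of a small fixed radius around the atoms cover at most a quarter of the box. So $U_i\le C$ on at least a quarter of it, and $\mathrm{Prob}(U_i>x)\le4e^{-(x-C)/T}$. The positive part thus obeys $\|U^+\|_n\le C(1+nT)$.

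By (1), $s_i\le C(U_i^++\mu_i)$, where $\mu_i=\sum_j(1+r_{ij})^{-p}$. Divide the box into cells of side between $r_c$ and $2r_c$, with occupation numbers $N_I$. Since $p>d$, the inequalities of Jensen and Young give $\sum_i\mu_i^n\le C^n\sum_IN_I^{n+1}$.

If $N_I\ge2$, cut the cell into at most $N_I/2$ equal parts of diameter at most $CN_I^{-1/d}$. At least half of its atoms share a part with another atom, and these have $s_i^{d/p}\ge cN_I$. Therefore $\|\mu\|_n\le C(1+\|s\|_n^{d/p})$. As $d/p<1$, we conclude that

$$
\|s\|_n\le C(1+nT).
$$

Markov's inequality with $n=2/T$ bounds the mean fraction of crowded atoms by $(Ca^p)^{2/T}$. This is at most $e^{-2/T}$ for small $a$.

Each nonzero term of $b_i$ involves a crowded atom $l\in\{i,j\}$ and is at most $Cr_{ij}^{-p-2}$. Also, $\sum_jr_{lj}^{-p-2}\le s_l^{1+2/p}$, and at most $1+Cs_l$ atoms lie within $2r_c$ of $l$. Hence

$$
\sum_i(b_i+b_i^2)\le C\sum_{l\ \rm crowded}(1+s_l)^7 .
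$$

The Cauchy–Schwarz inequality completes the proof. ∎

### C. Proof of Theorem 1

*Bounds involving $A$.* If $\chi_i\neq0$, no atom lies within $a$ of atom $i$. The first and second derivatives of $s_i$, summed in absolute value over all coordinates, are then bounded. So each atom has at most $C$ bonds in $A$, and their stiffnesses have bounded derivatives in the same sense. For any fixed vector $x$,

$$
|Ax|^2+\sum_\alpha|(\partial_\alpha A)x|^2+\sum_{\alpha\beta}|(\partial_\alpha\partial_\beta A)x|^2\le C\sum_{\text{bonds of }A}|x_i-x_j|^2.\tag{11}
$$

In particular, $\|A\|\le\Lambda$ for a constant $\Lambda\ge2$.

Across any bond, $|u_i-u_j|\le CQN^{-1/2}$. So $Au$ and its first two derivatives have norm at most $CQ$. Likewise $|\langle u,Au\rangle|\le CQ^2$ and, by Lemma 2, $\omega_\infty^2\le CQ^2$.

Put $E=Q+\|\xi\|$, which has the same value at $z$ and $\bar z$. For $\eta\le1$ we have $E\le CQ/\eta$. Also $|\Sigma_A|=|\langle Au,w\rangle|\le CQE$. Differentiating (8),

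$$
(A-z)\partial_\gamma\xi=-(\partial_\gamma A)\xi-\partial_\gamma(Au)+\Sigma_A\partial_\gamma u.\tag{12}
$$

The right side has norm at most $CE$. A second differentiation produces a right side of norm at most $CE/\eta$. Therefore

$$
\|\partial w\|\le CE/\eta,\qquad\|\partial\partial w\|\le CE/\eta^2,\qquad\|A\,\partial w\|\le C\kappa E,\tag{13}
$$

where the last bound uses $A=(A-z)+z$.

*Bounds involving $H-A$.* We use the Combes–Thomas argument [16]. Conjugating $A$ by the diagonal weight $e^{c\eta r_{ij}}$, with $j$ fixed, changes it by at most $\eta/2$ in norm. Hence

$$
|(A-z)^{-1}_{ij}|\le2\eta^{-1}e^{-c\eta r_{ij}} .
$$

Atoms with $\chi_i=0$ are decoupled in $A$, and the others are at least $a$ apart. The absolute row sums of the resolvent are thus at most $C\eta^{-d-1}$.

Apply this to (8), and then to (12) with the $\ell^2$ norm in $\gamma$. In every configuration, and for every pair with $r_{ij}<r_c$,

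$$
|w_i-w_j|^2+\sum_\gamma|\partial_\gamma w_i-\partial_\gamma w_j|^2\le CQ^2N^{-1}\eta^{-4d-6}.
$$

Each of $|\langle w',(H-A)w\rangle|$, $\|(H-A)w\|^2$ and $|\langle\partial_\gamma w,(H-A)\partial_\gamma w\rangle|$ is then at most $CQ^2b\,\eta^{-4d-6}$.

Let $\nu=4d+7$. Lemma 1 with (13), and Eq. (10) with $X=H$, give for all $0<\eta\le1$

$$
|\Sigma_K-\Sigma_A|\le CE^2\Big(\frac{\kappa T}{\eta^2}+\frac{T^2}{\eta^5}\Big)+CQ^2b\,\eta^{-\nu},\tag{14}
$$

$$
|\Sigma_H-\Sigma_A|\le CQ^2b\,\eta^{-\nu}.\tag{15}
$$

*Closing the estimate.* The positivity of the exact dynamics now controls $E$, even though $A$ may be unstable. By (2), $\eta\|\xi\|^2=|\mathrm{Im}\,\Sigma_A|$. With (4), this gives

$$
\eta E^2\le C\kappa Q^2+2|\Sigma_K-\Sigma_A| .
$$

The hypothesis of the theorem says that $\theta=\kappa T/\eta^3\le c$. Then $\eta^3\ge T$, so $b\eta^{-\nu}\le CT$ by Lemma 2. Equation (14) becomes

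$$
|\Sigma_K-\Sigma_A|\le C\theta\,\big(\kappa Q^2+|\Sigma_K-\Sigma_A|\big).
$$

For small $c$ the last term can be moved to the left, and we obtain

$$
|\Sigma_K-\Sigma_A|\le CQ^2\kappa\theta,\qquad E^2\le CQ^2\kappa/\eta.\tag{16}
$$

Together with (15), this proves (6). ∎

### D. Proof of Theorem 2

We use the Helffer–Sjöstrand functional calculus [17] in the following form. Let $f$ be supported in an interval $I$ of length $\ell$, with $|f^{(n)}|\le f_0\ell^{-n}$ for $n\le\nu+1$. Suppose that $|\Sigma_X-\Sigma_{X'}|\le\epsilon(\ell/\eta)^\nu$ for $\mathrm{Re}\,z\in I$ and $0<\eta\le\ell$. Then

$$
\Big|\int f\,d(m_X-m_{X'})\Big|\le Cf_0\,\ell\,\epsilon.\tag{17}
$$

Indeed, the Taylor extension $\tilde f$ of order $\nu$, cut off at $\eta=\ell$, has $|\bar\partial\tilde f|\le Cf_0\ell^{-1}(\eta/\ell)^\nu$. One integrates it against (2), and the constant terms drop out.

Let $0\le h\le1$ be smooth, equal to 1 on $[-\Lambda,\Lambda]$ and supported in $[-2\Lambda,2\Lambda]$. Note that $m_A$ is carried by $[-\Lambda,\Lambda]$. For bounded $\mathrm{Re}\,z$, Eq. (14) and $E\le CQ/\eta$ give $|\Sigma_K-\Sigma_A|\le CQ^2T\eta^{-\nu}$. By (17), any smooth function on $[-2\Lambda,2\Lambda]$ with compact support and bounded derivatives has the same integral against $m_K$ and $m_A$, up to $CQ^2T$. This covers $hF_t$ for $t\le1$.

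*The part $hF_t$ for $t\ge1$.* We have $|F_t^{(n)}|\le C_nt^{2+2n}(1+t\sqrt{|\lambda|})^{-2-n}$. Split $hF_t$ by a partition of unity on intervals labeled $j=0,1,\dots$, with

$$
1+t\sqrt{|\lambda|}\asymp1+j,\qquad\ell_j\asymp\frac{1+j}{t^2},\qquad\ell_j\le1,\qquad f_0\le\frac{Ct^2}{(1+j)^2}.
$$

At $\eta=\ell_j$ we have $\kappa\le C(1+j)$ and $\theta\le CTt^6$. So (16) applies and gives $E^2\le CQ^2t^2$. On lowering $\eta$, the quantity $\|\xi\|^2=\int dm_A/|\lambda-z|^2$ grows at most by $(\ell_j/\eta)^2$, and $\kappa$ at most by $\ell_j/\eta$. Equation (14) then supplies the hypothesis of (17), with

$$
\epsilon\le CQ^2\Big[\frac{Tt^6}{1+j}+\frac{T^2t^{12}}{(1+j)^5}+\frac{b\,t^{2\nu}}{(1+j)^\nu}\Big]\le\frac{CQ^2Tt^6}{1+j}.
$$

Interval $j$ thus contributes at most $CQ^2Tt^6(1+j)^{-2}$. Summing over $j$,

$$
\Big|\int hF_t\,d(m_K-m_A)\Big|\le CQ^2Tt^6 .
$$

The same bound for $m_H-m_A$ follows from (15).

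*The tails.* On $\lambda\ge0$ we have $(1-h)F_t\le Cg$, where $g=(1-h)\lambda/(1+\lambda^2)$. Since $\int g\,dm_A=0$,

$$
\int g\,dm_K=\mathrm{Re}\int\frac{d(m_K-m_A)}{\lambda-i}-\int\frac{h\lambda}{1+\lambda^2}\,d(m_K-m_A).
$$

The first term is at most $CQ^2T$ in modulus, by (2), by (14) at $z=i$, and because $|\omega_\infty^2-\langle u,Au\rangle|\le CQ^2T$. The second was bounded above.

For the Hessian, $(1-h)F_t\le C(1-h)$, and

$$
\int(1-h)\,dm_H=\|\Pi Hu\|^2-\|\Pi Au\|^2-\int h\,d(m_H-m_A)\le CQ^2T.\tag{18}
$$

Here we used $\|(H-A)u\|\le CQ\sqrt b$. As $\zeta=1$ on the support of $m_K$, Eqs. (3) and (5) now give (7). ∎

**A static criterion.** Let $\mathcal V=\|\Pi Hu\|^2/Q^2$, which measures how far the plane wave is from being an eigenvector of $H$. Take $t_0=(2\Lambda)^{-1/2}$. We have $0\le F_{t_0}\le t_0^2$ everywhere, and $F_{t_0}\ge t_0^2/3$ on the support of $h$. For small $T$, Eqs. (7) and (18) give

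$$
\tfrac13t_0^2\,\mathcal V-CT\le\frac{M(Q,0)-M(Q,t_0)}{Q^2}\le t_0^2\,\mathcal V+CT.\tag{19}
$$

A fast step of nonvanishing strength therefore survives on cooling if and only if $\mathcal V$ stays away from zero. In a perfect Bravais lattice, $\mathcal V=0$ along the symmetry axes that support longitudinal phonons.

### E. A solvable fluid

Chains with two preferred spacings are established models of glassy disorder [18]. We treat one such fluid by an argument independent of Theorems 1 and 2.

Place $N$ atoms on a ring at pressure $P>0$. The pair potential $V$ is smooth for $r>r_0$ and vanishes for $r\ge2r_0$, so only neighbors interact. It diverges as a power at $r_0$, and its derivatives grow at most as powers. The spacings $r_j$ are independent, with weight $e^{-W/T}$, where $W=V+Pr-\min(V+Pr)$.

Assume that $W$ vanishes exactly at $\bar r\pm\delta$, with the same curvature $k>0$ at both points. Let $B$ be the maximum of $W$ between them. The system is a fluid at every $T>0$. As $T\to0$, its spacings become a random sequence of the two lengths, with equal probabilities.

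We study the stress autocorrelation, the usual long-wavelength form of $(\omega_0^2+M)/Q^2$:

$$
\mathcal C(t)=\langle\sigma(t)\sigma\rangle,\qquad\sigma=(NT)^{-1/2}\sum_j\big[r_jW'(r_j)-v_j^2\big].
$$

**Theorem 3.** Let $J_0$ be the Bessel function, and set

$$
\mathcal C_0(t)=k\bar r^2+k\delta^2J_0(2\sqrt k\,t).\tag{20}
$$

As $T\to0$ and $N\to\infty$ in any manner, $\mathcal C\to\mathcal C_0$ uniformly on bounded time intervals. Moreover, for every $0<B'<B/2$,

$$
\sup_{0<\tau\le e^{B'/T}}\ \frac1\tau\int_0^\tau|\mathcal C(t)-\mathcal C_0(t)|^2\,dt\to0.\tag{21}
$$

*Proof.* Choose $B''$ with $2B'<B''<B$. Let $\tilde r(r)$ be a smooth step from $\bar r-\delta$ to $\bar r+\delta$ that varies only on an interval, between the wells, where $W\ge B''$. Write $\tilde r_j=\tilde r(r_j)$. Define, with their means subtracted,

$$
Y=(NT)^{-1/2}\sum_j(r_j-\tilde r_j),\qquad\sigma_f=(NT)^{-1/2}\sum_j(\tilde r_j-\bar r)W'(r_j).
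$$

By Laplace's method, the variables $(r_j-\tilde r_j)/\sqrt T$ become Gaussian with variance $1/k$, independent of the signs of $\tilde r_j-\bar r$. Since different $j$ are independent,

$$
\|\sigma-k\bar rY-\sigma_f\|\to0,\qquad\|Y\|^2\to1/k,\qquad\langle Y\sigma_f\rangle\to0 .
$$

The ring length is conserved, so

$$
LY=-(NT)^{-1/2}\sum_j\tilde r'(r_j)(v_{j+1}-v_j),\qquad\|LY\|^2\le CT^{-1/2}e^{-B''/T}.
$$

Thus $\|Y(t)-Y\|\le t\|LY\|\to0$ uniformly for $t\le e^{B'/T}$. On this whole range,

$$
\mathcal C(t)=k\bar r^2+\mathcal C_f(t)+o(1),\qquad\mathcal C_f(t)=\langle\sigma_f(t)\sigma_f\rangle .
$$

Write $\mathcal C_f(t)=\int e^{i\omega t}d\pi_T(\omega)$, with $\pi_T$ symmetric. Its moment $\|L^n\sigma_f\|^2$ is a finite sum of local covariances, independent of $N$ once $N$ is large. By Laplace's method it converges to its value for a harmonic chain of stiffness $k$ with frozen spacings $\bar r\pm\delta$.

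In that chain the random signs remove all terms involving two different bonds. The bond-force autocorrelation remains, giving

$$
k\delta^2\int_0^{2\pi}\frac{dq}{2\pi}\cos\!\big(2\sqrt k\,t\sin\tfrac q2\big)=k\delta^2J_0(2\sqrt k\,t).
$$

The corresponding measure $\pi_0$ has compact support, so its moments determine it. Hence $\pi_T\to\pi_0$ weakly, which proves the first claim. It also proves (21) for $\tau$ below any fixed $\tau_0$.

For $\tau\ge\tau_0$,

$$
\frac1\tau\int_0^\tau|\mathcal C_f|^2dt\le\frac e\tau\int_0^\infty e^{-t/\tau}|\mathcal C_f|^2dt\le e\iint\frac{d\pi_T(\omega)\,d\pi_T(\omega')}{1+\tau_0^2(\omega-\omega')^2}.
$$

The right side converges to the same integral with $\pi_0$, which also bounds the mean square of the Bessel term. Since $\pi_0$ has no atoms, that integral vanishes as $\tau_0\to\infty$. ∎

## IV. DISCUSSION AND CONCLUSIONS

Theorems 1 and 2 establish, with an error bound, the mechanism proposed in Ref. [7]. The decay of the memory function is given by the same expression as in a harmonic glass, up to a correction of order $T$. In the leading term, temperature enters only through the distribution of configurations. Two states with the same measure $m_H$ therefore have the same fast step to this accuracy, whatever their phase. Unstable modes do not spoil the result, and Eq. (19) ties the presence of the fast step to a static measure of disorder.

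The solvable fluid displays the full scenario. Its fast step has strength $k\delta^2$ and integrated time $1/(2\sqrt k)$. Both are independent of temperature and equal to those of the quenched harmonic glass. The strength vanishes with the positional disorder $\delta$. The decay is collective, since an isolated pair would oscillate indefinitely at frequency $\sqrt{2k}$. The plateau $k\bar r^2$ is structural, because the isothermal squared sound speed, $T\bar r^2/\delta^2$ to leading order, tends to zero. The plateau lasts for an Arrhenius time.

These results have limits.

- The constants in Theorems 1 and 2 have not been evaluated, and the lithium pseudopotential lies outside the class (1). We do not certify a numerical accuracy for lithium near melting. Lemma 1 with $A=H$ has explicit constants and involves only static averages, so it is the natural tool for such a test.
- The theorems do not determine the phase, and a cold monatomic system in three dimensions is presumably crystalline in equilibrium. The class (1) does contain systems with any prescribed amorphous packing as a ground state. One places the minimum of $\phi_{ij}$ at the prescribed distance for neighboring pairs, and gives all other pairs a shorter-ranged repulsion.
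- We do not claim that the exponent $1/6$ is optimal.
- Validity up to Arrhenius times is proved only for the averaged stress correlator of the one-dimensional fluid. The final decay of its plateau is not proved, and the extension to the $\alpha$ time in higher dimensions remains open.
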